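\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Dispersion and bound cores for Euler-Poisson flows]{Dispersion and bound cores for global weak solutions of the Euler-Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gravitational Euler-Poisson equations with $P(\rho)=K\rho^\gamma$ and $\gamma\in(\frac65,\frac43]$. Below the Lane-Emden threshold, Cheng, Cheng and Lin constructed radial global weak solutions and obtained expansion of the support for sufficiently regular solutions. We describe the large time behavior of every global finite energy weak solution, of any mass and energy, without symmetry, regularity or moment assumptions. The distribution of $x/t$ converges. Along every sequence of times tending to infinity, up to a subsequence, the gas splits into finitely many cores and a remainder whose gravitational energy tends to zero. Each core is at least as heavy as a certain Lane-Emden star, and this bound is optimal. For $\gamma<\frac43$ the cores are uniformly localized and cannot all disappear. In particular, every weak solution in the regime of Cheng, Cheng and Lin disperses. The main tool is that the integral of a convex Lipschitz function against the density is convex in time, up to an error $O(L^{2/3})$ on intervals of length $L$.
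\end{abstract}

\section{Introduction}

A self-gravitating polytropic gas in $\R^3$, with density $\rho\ge0$ and velocity $u$, obeys the Euler-Poisson equations
\begin{align}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\label{e1}\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=-\rho\nabla V(\rho),\qquad V(\rho)=-|x|^{-1}*\rho,\label{e2}
\end{align}
where $P(\rho)=K\rho^\gamma$. Throughout, $\gamma\in(\frac65,\frac43]$ and $\alpha=3(\gamma-1)\in(\frac35,1]$. The mass, the internal energy and the gravitational energy are
\[
M(\rho)=\int\rho\dd x,\qquad U(\rho)=\frac{K}{\gamma-1}\int\rho^\gamma\dd x,\qquad W(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y .
\]
Note that $\alpha U=3\int P$ and $8\pi W=\|\nabla V\|_{L^2}^2$. The total energy and the Pohozaev functional are
\[
E(\rho,u)=\frac12\int\rho|u|^2\dd x+U(\rho)-W(\rho),\qquad Q(\rho)=\alpha U(\rho)-W(\rho).
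\]

The Lane-Emden star $\rho_\mu$ is the radial static solution with center density $\mu$. It satisfies $Q(\rho_\mu)=0$, and by scaling
\[
M(\rho_\mu)=\mu^{\frac{3\gamma-4}2}M(\rho_1),\qquad W(\rho_\mu)=\mu^{\frac{5\gamma-6}2}W(\rho_1).
\]
For $\gamma=\frac43$ all these stars have the same mass $M_K$. For $\gamma<\frac43$ there is exactly one of each mass $M$, and we write $E_*(M)$ and $W_*(M)$ for its total and gravitational energies. The quantity
\begin{equation}\label{Theta}
\Theta(\rho)=\Big(\frac{M(\rho)}{M(\rho_1)}\Big)^{5\gamma-6}\Big(\frac{W(\rho)}{W(\rho_1)}\Big)^{4-3\gamma}
\end{equation}
is monotone in $\rho$ and equals $1$ on every Lane-Emden star. For $\gamma=\frac43$ it is $(M/M_K)^{2/3}$.

For $\gamma<\frac43$ the Lane-Emden stars are nonlinearly unstable, by work of J. Jang \cite{J}. M. Cheng, X. Cheng and Z. Lin \cite[Theorems 1.1 and 1.5]{CCL} considered radial, compactly supported data of finite energy such that
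\begin{equation}\label{sub}
\begin{cases}
M(\rho_0)<M_K&\text{if }\gamma=\frac43,\\
E(\rho_0,u_0)<E_*(M(\rho_0))\ \text{ and }\ Q(\rho_0)>0&\text{if }\gamma<\frac43.
\end{cases}
\end{equation}
The second line is their set $\mathcal I$ (see Section \ref{s6}). Building on G.-Q. Chen, L. He, Y. Wang and D. Yuan \cite{CHWY}, they constructed global weak solutions with these data. Their expansion result concerns global strong or piecewise smooth solutions, and states that the radius of the support grows linearly. Virial arguments of this type appear earlier in \cite{DLYY}, and were extended to Euler-Riesz systems by J. A. Carrillo, S. R. Charles, G.-Q. Chen and D. Yuan \cite{CCCY}. Growth of the support does not say what happens to the bulk of the mass.

More is known in special classes. For $\gamma=\frac43$ there are the homologous solutions of P. Goldreich and S. Weber \cite{GW}; the stability of the expanding ones was proved by M. Had\v zi\'c and J. Jang \cite{HJ}. G. Chen and Z. Lin \cite{ChL} constructed radial classical solutions of any mass with large outward velocity, and found their asymptotic velocity. For $\gamma=\frac43$ and small mass, D. Serre \cite{S} bounded $\rho$ in $L^{5/3}((0,\infty)\times\R^3)$ for admissible flows in which this norm is finite locally in time. Without gravity, R. Carles, K. Carrapatoso and M. Hillairet \cite{CCH} proved convergence of the rescaled density under a decay assumption on the energy. We know of no earlier description of general weak solutions of \eqref{e1}-\eqref{e2} at large times.

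\begin{definition}\label{weak}
A global finite energy weak solution is a distributional solution of \eqref{e1}-\eqref{e2} on $[0,\infty)\times\R^3$, with initial data $(\rho_0,u_0)$, such that
\[
\operatorname*{ess\,sup}_{t>0}\int(\rho+\rho^\gamma+\rho|u|^2)\dd x<\infty .
\]
As usual, the force acts on a test field $\xi$ by
\begin{equation}\label{force}
\int\rho\nabla V\cdot\xi\dd x=\frac12\iint\rho(x)\rho(y)\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^3}\dd x\dd y .
\end{equation}
\end{definition}

This is the notion of \cite[Definition 3.3]{CCL} with the symmetry and the energy inequality removed. We always take $\rho$ weakly continuous in time. Its mass is a constant $M$, assumed positive. The distribution of $x/t$ is the measure
\[
\nu_t=t^3\rho(t,tv)\dd v .
\]
Our first result removes the symmetry, the regularity and the compact support from the expansion theorems of \cite{CCL}, and replaces growth of the support by dispersion of all the mass.

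\begin{theorem}\label{th1}
Let $(\rho,u)$ be a global finite energy weak solution with $E(\rho(t),u(t))\le E(\rho_0,u_0)<\infty$ for a.e.\ $t$. Assume \eqref{sub}.
\begin{enumerate}
\item[(i)] $W(\rho(t))\to0$ as $t\to\infty$. In particular, $\sup_{x_0}\int_{B(x_0,R)}\rho(t)\dd x\to0$ for every $R$.
\item[(ii)] $\nu_t$ converges weakly to a measure $\nu$ of mass $M$. If $\int|x|\rho_0\dd x<\infty$, then $\nu$ is not a point mass, and there is $c>0$ such that for all large $t$,
\[
\inf_{x_0\in\R^3}\int_{|x-x_0|>ct}\rho(t,x)\dd x\ge c .
\]
\end{enumerate}
If instead $\gamma<\frac43$, $E(\rho_0,u_0)<E_*(M)$ and $Q(\rho_0)\le0$, then there are $v\in\R^3$, $R_0>0$ and points $x(t)=tv+o(t)$ such that $\liminf_{t\to\infty}\int_{B(x(t),R_0)}\rho(t)\dd x>0$.
\end{theorem}

\begin{remark}
Parts (i) and (ii) apply to the weak solutions constructed in \cite{CCL} with no further hypothesis. For $\gamma<\frac43$, the linear rate in \cite[Section 4.3]{CCL} is derived from a uniform positive lower bound on $Q(\rho(t))$. We do not use that bound, and it cannot hold for all times. Indeed, $H=\frac12\int\rho|x|^2$ satisfies $(H/t)''=t^{-1}(\int\rho|u-x/t|^2+Q)$, and $(H/t)'$ is bounded for $t\ge1$, so $\int_1^\infty Q\dd t/t<\infty$. Part (ii) recovers the linear rate.
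\end{remark}

Our main result needs no threshold at all. Given a solution, set
\[
\Theta_v=\lim_{\epsilon\to0}\limsup_{t\to\infty}\Theta\big(\rho(t)\one_{B(tv,\epsilon t)}\big),\qquad \Sigma=\{v\in\R^3:\Theta_v\ge1\}.
\]
Let $W_\infty=\limsup_{t\to\infty}W(\rho(t))$. Define $m_*=M_K$ if $\gamma=\frac43$. If $\gamma<\frac43$, let $m_*$ be the mass of the Lane-Emden star with gravitational energy $W_\infty$, with $m_*=\infty$ when $W_\infty=0$.

\begin{theorem}\label{th2}
Let $(\rho,u)$ be any global finite energy weak solution.
\begin{enumerate}
\item[(i)] $\nu_t$ converges weakly, as $t\to\infty$, to a measure $\nu$ of mass $M$. Every $v\in\Sigma$ satisfies $\nu(\{v\})\ge m_*$, so $\Sigma$ is finite.
\item[(ii)] Every sequence $t_n\to\infty$ has a subsequence with the following property. There are an integer $0\le N\le M/m_*$, points $x_{j,n}$ and densities $\varrho_j$, $1\le j\le N$, such that $|x_{j,n}-x_{k,n}|\to\infty$ for $j\ne k$,
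\[
\frac{x_{j,n}}{t_n}\to v_j\in\Sigma,\qquad \rho(t_n,x_{j,n}+\cdot)\rightharpoonup\varrho_j\ \text{ in }L^\gamma,\qquad M(\varrho_j)\ge m_*,
\]
and
\begin{equation}\label{res}
\Big\|\nabla V(\rho(t_n))-\sum_{j=1}^N\nabla V(\varrho_j)(\cdot-x_{j,n})\Big\|_{L^2}\to0 .
\end{equation}
Each core $\varrho_j$ is the value at time $0$ of a non-radiating solution $\bar\rho_j$ defined for all $t\in\R$ (Definition \ref{NR}).
\item[(iii)] Let $\gamma<\frac43$ and $\delta=\frac{4-3\gamma}{2+\gamma}$. There are positive constants $N_0,C,R_0,c_0$, depending only on the solution, with two properties. First, for all $t\in\R$ and $R\ge1$, all but $CR^{-\delta}$ of the mass of $\bar\rho_j(t)$ lies in $N_0$ balls of radius $R$. Second, for every $v\in\Sigma$ there are points $x_v(t)=tv+o(t)$ with
\[
\liminf_{t\to\infty}\int_{B(x_v(t),R_0)}\rho(t)\dd x\ge c_0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
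For $\gamma=\frac43$, Theorem \ref{th2} says that a global solution leaves at most $M/M_K$ cores. For $\gamma<\frac43$ it gives an alternative at every energy: either $W(\rho(t))\to0$, or $W_\infty\ge W_*(M)$ and a bound core is present at all large times.

The bound $m_*$ is attained by the Lane-Emden stars. Part (iii) fails for $\gamma=\frac43$: the Goldreich-Weber solutions with radius proportional to $(1+t)^{2/3}$ have $\Sigma=\{0\}$ and $W(\rho(t))\to0$ (see \cite{GW,HJ}).
\end{remark}

\begin{remark}
Theorem \ref{th2} falls short of a full soliton resolution. We do not show that the cores are steady or rotating stars, and the limits $\bar\rho_j$ may carry a Reynolds stress. We prove no new existence theorem. Nor do we decide whether data near a Lane-Emden star with $Q<0$ collapse, a question discussed in \cite{CCL,LW}.
\end{remark}

The proof has three parts.
\begin{itemize}
\item For a convex function $F(t,x)$, inertia and pressure make $\int F\rho\dd x$ convex in time. Gravity can spoil this only near heavy clumps of gas. We replace $F$ by a convex function that is affine near all such clumps, and obtain convexity up to an error $O(L^{2/3})$ on intervals of length $L$. Convex functions flattened near clusters were introduced by G. M. Graf \cite{G} for the $N$-body problem, and used by J. Derezi\'nski \cite{D} to construct the asymptotic velocity. The exponent $\frac23$ is that of C. Marchal and D. Saari \cite{MS} for point masses. A gas has no given list of clusters, and its clumps can form and dissolve. The new point is to select the affine pieces by a maximization problem, which keeps the clumps away from their edges.
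\item Almost convexity gives the limit $\nu$. It also shows that every limit of translates of the solution, in the co-moving frame, sends no mass away at positive speed in either time direction.
\item A nonzero limit of this kind cannot stay uniformly below the Lane-Emden threshold, and for $\gamma<\frac43$ it is uniformly localized. The scheme of compactness followed by rigidity is that of C. Kenig and F. Merle \cite{KM}. The role of non-radiating solutions is modelled on \cite{DKM}, and the form of Theorem \ref{th2} on T. Tao's attractor theorem for Schr\"odinger equations \cite{T}.
\end{itemize}

\textbf{Notation.} $B(x,r)$ is an open ball and $B_r=B(0,r)$. The operators $\nabla,\Delta,D^k$ act in $x$, unless marked otherwise. Weak convergence of measures is tested against bounded continuous functions.

Section \ref{s2} collects the estimates on gravity and the virial identity. Section \ref{s3} proves almost convexity and the existence of $\nu$. Non-radiating solutions are studied in Section \ref{s4}. Theorems \ref{th2} and \ref{th1} are proved in Sections \ref{s5} and \ref{s6}.

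\section{Preliminaries}\label{s2}

\subsection{Estimates of the gravitational energy}
We use two variational results from \cite{CCL}. For $\gamma=\frac43$, Theorem 3.1 there states that $W\le(M/M_K)^{2/3}U$. For $\gamma<\frac43$, Theorem 4.2 there states that $\rho_\mu$ minimizes
\[
S_\mu=U-W+\omega_\mu M
\]
among nonzero $\varrho\ge0$ in $L^1\cap L^\gamma$ with $Q(\varrho)=0$. Here $-\omega_\mu<0$ is the value of $V(\rho_\mu)$ on the surface of the star.

\begin{lemma}\label{sharp}
If $0\le\varrho\in L^1\cap L^\gamma$, then $W(\varrho)\le3\,\Theta(\varrho)\int P(\varrho)\dd x$.
\end{lemma}
\begin{proof}
Only $\gamma<\frac43$ and $\varrho\ne0$ need proof. Let $\varrho_\lambda=\lambda^3\varrho(\lambda\,\cdot)$ with $\lambda^{1-\alpha}=\alpha U(\varrho)/W(\varrho)$, so that $Q(\varrho_\lambda)=0$. Choose $\mu$ with $M(\rho_\mu)=M(\varrho)$. On $\{Q=0\}$ we have $S_\mu=(\alpha^{-1}-1)W+\omega_\mu M$, so minimality gives $W(\varrho_\lambda)\ge W(\rho_\mu)$. Hence $1\le\Theta(\varrho_\lambda)=\lambda^{1-\alpha}\Theta(\varrho)$, which is the claim.
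\end{proof}

From now on all densities satisfy $\int(\varrho+\varrho^\gamma)\le b$. Constants depend only on $b,K,\gamma$, unless stated otherwise. Young's inequality gives
\begin{equation}\label{near}
\iint_{|x-y|<r}\frac{\varrho(x)\varrho(y)}{|x-y|}\dd x\dd y\le Cr^{5-6/\gamma},\qquad 5-\frac6\gamma>0 .
\end{equation}
Therefore $W(\varrho)\le C$ and
\begin{equation}\label{light}
\Theta(\varrho)\le CM(\varrho)^{5\gamma-6}.
\end{equation}
Fix $m_0>0$ such that $\Theta(\varrho)\le\frac16$ whenever $M(\varrho)\le m_0$. By \eqref{near}, $W$ is lower semicontinuous under weak convergence in $L^\gamma$, and continuous along tight weakly convergent sequences.

The next lemma is a standard sliding argument (compare \cite{CLY}).

\begin{lemma}\label{slide}
For every $d>0$,
\[
W(\varrho)\le3\sup_x\Theta(\varrho\one_{B(x,d)})\int P(\varrho)\dd x+\frac{M(\varrho)^2}{d}.
\]
\end{lemma}
\begin{proof}
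Partition $\R^3$ into cubes of side $d$, and translate the grid uniformly at random. Two points $x,y$ fall in different cubes with probability at most $\sqrt3|x-y|/d$. Such pairs contribute on average at most $M^2/d$ to $W$. Each cube lies in a ball of radius $d$, and we apply Lemma \ref{sharp} in each cube.
\end{proof}

Let $\G_\varrho[\psi]$ be the right side of \eqref{force} with density $\varrho$ and $\xi=\nabla\psi$. Put
\[
\D_\varrho[\psi]=\int P(\varrho)\Delta\psi\dd x-\G_\varrho[\psi].
\]

\begin{lemma}\label{weight}
Let $\psi\in C^3(\R^3)$ be convex.
\begin{enumerate}
\item[(a)] If $D^2\psi\le\lambda\,\mathrm{Id}$ with $\lambda$ bounded and Lipschitz, then
\[
\G_\varrho[\psi]\le\int_0^{\sup\lambda}W(\varrho\one_{\{\lambda>s\}})\dd s+\tfrac12M(\varrho)^2\operatorname{Lip}\lambda .
\]
\item[(b)] Suppose that $|D^2\psi|\le C_0/d$, $|D^3\psi|\le C_0/d^2$, and $\varrho\one_{\{\Delta\psi>0\}}$ has mass at most $m_0$ in every ball of radius $d$. Then
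\[
\D_\varrho[\psi]\ge\frac12\int P(\varrho)\Delta\psi\dd x-\frac{CC_0}{d^2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating along the segment from $y$ to $x$ gives
\[
\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^3}\le\frac{\min(\lambda(x),\lambda(y))}{|x-y|}+\operatorname{Lip}\lambda .
\]
Since $\min(\lambda(x),\lambda(y))=\int_0^\infty\one_{\lambda(x)>s}\one_{\lambda(y)>s}\dd s$, part (a) follows. For (b), take $\lambda=\Delta\psi$. By Lemma \ref{slide}, $W(\varrho\one_{\{\lambda>s\}})\le\frac12\int_{\{\lambda>s\}}P(\varrho)+M^2/d$ for $s>0$. Integrate over $0<s<\sup\lambda\le CC_0/d$.
\end{proof}

\subsection{Relaxed solutions and convex test functions}
We need a class of solutions that is closed under weak limits. As for the dissipative solutions of \cite{BFH}, we allow an additional nonnegative stress.

\begin{definition}\label{relaxed}
A relaxed solution on a closed interval $J$, with bound $b$, consists of $\rho\ge0$, $u$ and a weakly measurable family $\T(t)$ of symmetric matrix-valued measures such that
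\[
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\partial_t(\rho u)+\operatorname{div}\T=-\rho\nabla V(\rho)
\]
in the sense of distributions and, for a.e.\ $t\in J$,
\[
\T\ge(\rho u\otimes u+P(\rho)\mathrm{Id})\dd x,\qquad\int(\rho+\rho^\gamma)\dd x+\operatorname{tr}\T(\R^3)\le b .
\]
\end{definition}

Every solution in Definition \ref{weak} is a relaxed solution. The class is preserved by translations, time reversal and Galilean transformations; the last changes $b$. After a modification on a null set of times, $\rho$ and $\rho u$ are weakly continuous with values in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$. By lower semicontinuity, $\int(\rho+\rho^\gamma+\rho|u|^2)\le b$ for every $t$. In particular $\int\rho|u|\le b$.

For a Lipschitz function $F(t,x)$, let $I_F$ be a primitive of
\[
t\longmapsto\int\rho\,(\partial_tF+u\cdot\nabla F)\dd x .
\]
It is a Lipschitz function, defined up to a constant, and it depends linearly on $F$. It replaces $\int F\rho\dd x$, which may be infinite.

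\begin{lemma}\label{virial}
\begin{enumerate}
\item[(a)] If $F$ is bounded on bounded time intervals, or if $\int|x|\rho\dd x$ is finite at one time, then $I_F=\int F\rho\dd x$ up to a constant.
\item[(b)] Let $F\in C^2(J\times\R^3)$ be convex in $(t,x)$, with bounded first and second derivatives in $(t,x)$. Then $I_F'$ is Lipschitz and $I_F''(t)\ge\D_{\rho(t)}[F(t,\cdot)]$ for a.e.\ $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta_R=\zeta(x/R)$ be a smooth cutoff. For bounded $F$, test the continuity equation with mollifications of $\zeta_RF$ and let $R\to\infty$. This gives (a) for bounded $F$. In particular the mass is constant, and
\begin{equation}\label{tail}
\int\min(|x|,r)\rho(t)\dd x\le\int\min(|x|,r)\rho(s)\dd x+b|t-s| .
\end{equation}
Thus a finite first moment propagates, and the second case of (a) follows by truncating $F$.

For (b), test the two equations with $\zeta_R\partial_tF$ and $\zeta_R\nabla F$. The fields $\zeta_R\nabla F$ are uniformly Lipschitz, so \eqref{force} converges by dominated convergence. We obtain
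\begin{equation}\label{id}
I_F''=\int\rho\,(\partial_t^2F+2u\cdot\nabla\partial_tF)\dd x+\int D^2F:\mathrm d\T-\G_\rho[F].
\end{equation}
Since $D^2F\ge0$, the first two terms are at least $\int\rho\,D^2_{t,x}F[(1,u),(1,u)]+\int P\Delta F\ge\int P\Delta F$.
\end{proof}

By \eqref{tail}, the family $\rho(t)$ is tight on bounded time intervals. Hence $W(\rho(t))$ is continuous in $t$.

\section{Almost convexity and the asymptotic velocity}\label{s3}

\subsection{Almost convexity}

\begin{proposition}\label{convex}
Let $\rho$ be a relaxed solution on $J$, and let $F$ be convex and $1$-Lipschitz on $\R^{1+3}$. For $t_1<t<t_2$ in $J$ and $L=t_2-t_1$,
\begin{equation}\label{ac}
I_F(t)\le\frac{t_2-t}{L}I_F(t_1)+\frac{t-t_1}{L}I_F(t_2)+CL^{2/3}.
\end{equation}
The constant is independent of $F$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Set
\[
\Lambda=L^{2/3},\qquad\epsilon_0=\frac{m_0}{400},\qquad\epsilon_1=\frac{m_0^2}{100},\qquad d=\epsilon_0\Lambda .
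\]
Let $\omega$ be a radial mollifier on $\R^{1+3}$ at scale $d$, supported in the ball of radius $d$. For each $t$, define a measure $\tilde\rho_t$ of mass $M$ on $\R^{1+3}$ by
\[
\int f\dd\tilde\rho_t=\int(\omega*f)(t,x)\rho(t,x)\dd x .
\]
A configuration is a finite, possibly empty, family $X=\{(\ell_j,\kappa_j)\}_{j=1}^k$, where $\kappa_j\in\R$ and $\ell_j\le F$ is affine on $\R^{1+3}$. Each $\ell_j$ is $1$-Lipschitz. Define
\[
G_0=0,\qquad G_j=\frac{\ell_j-F}\Lambda+\kappa_j,\qquad G_X=\max_{0\le j\le k}G_j,
\]
\[
\Gamma_X(t)=\int G_X\dd\tilde\rho_t-\sum_{j=1}^k\kappa_j^2,\qquad\Gamma(t)=\sup_X\Gamma_X(t).
\]
Since $0\le G_X\le\max_j|\kappa_j|$, we have $0\le\Gamma\le M^2/4$. The functions $G_j$ and $G_X$ are $2/\Lambda$-Lipschitz. So, by Lemma \ref{virial}(a), the functions $\Gamma_X$ are Lipschitz uniformly in $X$.

The function $F+\Lambda G_X=\max(F,\ell_1+\Lambda\kappa_1,\dots,\ell_k+\Lambda\kappa_k)$ is convex and $1$-Lipschitz. Hence $\Psi_X=\omega*(F+\Lambda G_X)$ is convex, $|D_{t,x}^i\Psi_X|\le Cd^{1-i}$ for $i=1,2,3$, and
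\begin{equation}\label{IPsi}
I_{\Psi_X}=I_{\omega*F}+\Lambda\Gamma_X+\text{constant}.
\end{equation}

\textbf{Step 2.} Call $X$ good at time $t$ if $\Gamma_X(t)\ge\Gamma(t)-\epsilon_1$. We claim that if $X$ is good at time $t$ and $\int_{B(x_0,d)}\rho(t)>m_0$, then $\Psi_X(t,\cdot)$ is affine on $B(x_0,d)$.

Let $\mathcal B\subset\R^{1+3}$ be the ball of radius $3d$ about $(t,x_0)$. Then $\tilde\rho_t(\mathcal B)>m_0$. For $j\ge1$ put $h_j=G_j-\max_{i\ne j}G_i$, where $i=0$ is included. This function oscillates by at most $24\epsilon_0<m_0/16$ on $\mathcal B$.

Let $s=m_0/8$, and let $X_\pm$ be obtained from $X$ by replacing $\kappa_j$ with $\kappa_j\pm s$. Then $G_{X_+}+G_{X_-}-2G_X=(s-|h_j|)_+$. Since $X$ is good,
\[
\int(s-|h_j|)_+\dd\tilde\rho_t-2s^2=\Gamma_{X_+}(t)+\Gamma_{X_-}(t)-2\Gamma_X(t)\le2\epsilon_1 .
\]
If $h_j$ vanished somewhere in $\mathcal B$, the integral would be at least $m_0^2/16$, which exceeds $2s^2+2\epsilon_1$. So each $h_j$ has a strict constant sign on $\mathcal B$.

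Suppose all $h_j$ are negative there. Then $G_X=0$ on $\mathcal B$. Add to $X$ the pair $(\ell,m_0/2)$, where $\ell$ supports $F$ at $(t,x_0)$. The function $G_X$ does not decrease anywhere, and it becomes at least $m_0/2-6\epsilon_0$ on $\mathcal B$. Thus $\Gamma_X(t)$ increases by at least
\[
m_0\Big(\frac{m_0}2-6\epsilon_0\Big)-\frac{m_0^2}4>\epsilon_1,
\]
which is impossible. Hence some $h_j$ is positive on $\mathcal B$. Then $F+\Lambda G_X=\ell_j+\Lambda\kappa_j$ on $\mathcal B$, and the claim follows.

\textbf{Step 3.} By Step 2, if $X$ is good at time $t$, then $\Psi_X(t,\cdot)$ and $\rho(t)$ satisfy the hypotheses of Lemma \ref{weight}(b). By Lemma \ref{virial}(b) and \eqref{IPsi}, there is $C_1$ such that
\[
I_{\omega*F}(t)+\Lambda\Gamma_X(t)+C_1t^2/\Lambda^2
\]
is convex on every interval on which $X$ is good.

Fix $t_0$, and let $\mathcal X$ be the set of configurations with $\Gamma_X(t_0)\ge\Gamma(t_0)-\epsilon_1/2$. By the uniform Lipschitz bound, there is a neighborhood of $t_0$ on which every $X\in\mathcal X$ is good and $\Gamma=\sup_{X\in\mathcal X}\Gamma_X$. So $I_{\omega*F}+\Lambda\Gamma+C_1t^2/\Lambda^2$ is locally a supremum of convex functions. It is therefore convex on $J$.

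Finally, $0\le\Gamma\le M^2/4$, and $|I_{\omega*F}-I_F|\le Md$ for a suitable choice of primitives. This gives \eqref{ac} with the error $C(\Lambda+L^2/\Lambda^2)=2CL^{2/3}$.
\end{proof}

\begin{remark}
The exponent is optimal. For the Goldreich-Weber solutions mentioned in the introduction, $\int|x|\rho\dd x$ is a multiple of $(1+t)^{2/3}$.
\end{remark}

Write $\sigma_F(s,t)=\frac{I_F(t)-I_F(s)}{t-s}$. For $F$ as in Proposition \ref{convex} and $s'\le s<t\le t'$ in $J$, we have
\begin{equation}\label{slope}
\sigma_F(s',t)-C(t-s)^{-1/3}\le\sigma_F(s,t)\le\sigma_F(s,t')+C(t-s)^{-1/3}.
\end{equation}
When the larger interval is at most twice as long as $[s,t]$, this is \eqref{ac}. In general we double the interval repeatedly and sum a geometric series.

\subsection{The asymptotic velocity}

\begin{proposition}\label{velocity}
For every relaxed solution on $[0,\infty)$, $\nu_t$ converges weakly to a measure $\nu$ of mass $M$ with $\int|v|\dd\nu\le b$. If $F$ is Lipschitz and $F(L,Lv)/L\to F^\infty(v)$ locally uniformly as $L\to\infty$, then
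\begin{equation}\label{lim}
\lim_{L\to\infty}\frac{I_F(L)}L=\int F^\infty\dd\nu .
\end{equation}
\end{proposition}
\begin{proof}
If $F$ is convex and Lipschitz on $\R^{1+3}$, then $\sigma_F(0,t)$ is bounded. By \eqref{slope}, its upper limit as $t\to\infty$ does not exceed its lower limit. So $I_F(t)/t$ converges.

Let $F_0=(t^2+|x|^2)^{1/2}$ and $\chi\in C_c^\infty(\R^3)$. Put $F_1=F_0+\epsilon\,t\chi(x/t)\one_{t>0}$. This function is positively homogeneous of degree one and smooth away from the origin. On the unit sphere of $\R^{1+3}$, the Hessian of $F_0$ is the identity in tangential directions. Hence $F_1$ is convex for small $\epsilon>0$. Since $I_{F_1}-I_{F_0}=\epsilon t\int\chi\dd\nu_t$ up to a constant, $\int\chi\dd\nu_t$ converges. By \eqref{tail}, for each $A>0$,
\begin{equation}\label{tight}
\limsup_{L\to\infty}\sup_{0\le t\le L}\int\min\Big(\frac{|x|}L,A\Big)\rho(t)\dd x\le b .
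\end{equation}
This gives tightness, and hence the first assertion.

For \eqref{lim}, we may assume that $F$ is $1$-Lipschitz and $F(0,0)=0$. Let $A\ge2$, and let $F^A$ be the truncation of $F$ at the heights $\pm AL$. For $0\le t\le L$, the function $F-F^A$ vanishes on $\{|x|<(A-1)L\}$. By \eqref{tight} and the Cauchy-Schwarz inequality,
\[
\limsup_{L\to\infty}|\sigma_{F-F^A}(0,L)|\le\limsup_{L\to\infty}\sup_{0\le t\le L}\int_{|x|\ge(A-1)L}\rho(1+|u|)\dd x\le CA^{-1/2}.
\]
By Lemma \ref{virial}(a), $\sigma_{F^A}(0,L)$ tends to the integral against $\nu$ of $F^\infty$ truncated at $\pm A$. Now let $A\to\infty$.
\end{proof}

\section{Non-radiating solutions}\label{s4}

A relaxed solution on $\R$ has two measures $\nu_+$ and $\nu_-$, obtained by applying Proposition \ref{velocity} to it and to its time reversal.

\begin{definition}\label{NR}
A non-radiating solution is a relaxed solution on $\R$ with $\nu_+=\nu_-=M\delta_0$.
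\end{definition}

Let $\rho$ be non-radiating, and let $\psi=\psi(x)$ be convex and $1$-Lipschitz. The limit $\psi^\infty$ exists and $\psi^\infty(0)=0$. By \eqref{lim}, the outer slopes in \eqref{slope} tend to zero as $s'\to-\infty$ and $t'\to\infty$. Hence
\begin{equation}\label{holder}
|I_\psi(t)-I_\psi(s)|\le C|t-s|^{2/3}\qquad\text{for all }s,t\in\R .
\end{equation}
Let $\Omega$ be a closed convex set and $\Omega_r$ its $r$-neighborhood. The function $\min(\operatorname{dist}(x,\Omega),r)$ is the difference of the convex $1$-Lipschitz functions $\operatorname{dist}(x,\Omega)$ and $(\operatorname{dist}(x,\Omega)-r)_+$. So \eqref{holder} gives
\begin{equation}\label{move}
\int_\Omega\rho(s)\dd x\le\int_{\Omega_r}\rho(t)\dd x+\frac{C|t-s|^{2/3}}r\qquad\text{for all }s,t\in\R .
\end{equation}

\subsection{Rigidity below the Lane-Emden threshold}

\begin{proposition}\label{rigid}
Let $\rho$ be a relaxed solution on $J$ with $M>0$ and $\sup_{t\in J}\Theta(\rho(t))<1$.
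\begin{enumerate}
\item[(a)] If $J=\R$, then $\rho$ is not non-radiating.
\item[(b)] If $J=[0,\infty)$ and $\int|x|\rho(0)\dd x<\infty$, then $\nu\ne M\delta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$ with $\Theta(\rho(t))\le\theta$ for all $t$. In this proof, constants may also depend on $\theta$ and $M$. Fix a smooth radial convex function $\phi$ such that $\phi(v)=|v|^2/2$ for $|v|\le1$ and $\phi$ is an affine function of $|v|$ for $|v|\ge2$. Put $\psi_a(x)=a\phi(x/a)$.

\textbf{Step 1.} We claim that there are $\eta,m_1>0$ such that, for all $t$ and $a\ge1$,
\begin{equation}\label{gain}
\int_{|x|>\eta a}\rho(t)\dd x\le m_1\quad\Longrightarrow\quad\D_{\rho(t)}[\psi_a]\ge a^{-2}.
\end{equation}
We will take $\eta\le1$ and $m_1\le M/2$. Choose $\kappa>0$ with $(1+\kappa)\theta=\frac{1+\theta}2$. The Coulomb kernel is positive definite. So, for $0\le\varrho\le\rho(t)$,
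\begin{align*}
W(\varrho)&\le(1+\kappa)W(\varrho\one_{B_a})+(1+\kappa^{-1})W(\varrho\one_{B_a^c})\\
&\le\frac{1+\theta}2\int_{B_a}3P(\varrho)\dd x+\int_{B_a^c}P(\varrho)\dd x .
\end{align*}
The second line follows from Lemma \ref{sharp} and \eqref{light}, once $m_1$ is fixed small enough.

Let $\lambda$ be the largest eigenvalue of $D^2\psi_a$. Then $3\lambda=\Delta\psi_a=3/a$ on $B_a$, while $\lambda\le\Delta\psi_a$ everywhere and $\operatorname{Lip}\lambda\le Ca^{-2}$. Apply the last display to $\varrho=\rho(t)\one_{\{\lambda>s\}}$, and use Lemma \ref{weight}(a). This gives
\[
\D_{\rho(t)}[\psi_a]\ge\frac{3(1-\theta)}{2a}\int_{B_a}P(\rho(t))\dd x-Ca^{-2}.
\]
At least half of the mass lies in $B_{\eta a}$, so H\"older's inequality gives $\int_{B_a}P\ge c(\eta a)^{-\alpha}$. Since $\alpha\le1\le a$, \eqref{gain} holds for small $\eta$.

\textbf{Step 2.} Suppose that (a) or (b) fails. Then, for $t\in J$ and $r>0$,
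\begin{equation}\label{slow}
\int_{|x|>r}\rho(t)\dd x\le\tau(r)+\frac{C|t|^{2/3}}r,
\end{equation}
where $\tau(r)\to0$ as $r\to\infty$. In case (a), this is \eqref{move} with $\Omega=\overline{B_{r/2}}$. In case (b), \eqref{slope} and \eqref{lim} give $\int|x|\rho(t)\le\int|x|\rho(0)+Ct^{2/3}$, which implies \eqref{slow}.

For $A,R\ge1$ and $t\ge0$, set
\[
\epsilon=AR^{-1/2},\qquad a(t)=R+\epsilon t,\qquad F(t,x)=a(t)\,\phi\big(x/a(t)\big).
\]
Then $t^{2/3}=A^{-2/3}R^{1/3}(\epsilon t)^{2/3}\le A^{-2/3}a(t)$. By \eqref{slow}, the mass outside $B_{\eta a(t)}$ is at most $\sup_{r\ge\eta R}\tau(r)+C\eta^{-1}A^{-2/3}$. Fix $A$ so that this is at most $m_1$ for all large $R$.

The function $F$ is convex on $[0,\infty)\times\R^3$, being the perspective of $\phi$ composed with an affine map. Its first and second derivatives are bounded. So Lemma \ref{virial}(b) and \eqref{gain} give $I_F''\ge a^{-2}$. Also $F^\infty(v)=\epsilon\phi(v/\epsilon)$ vanishes at $0$, so $I_F(t)/t\to0$ by \eqref{lim}. As $I_F$ is convex, $I_F'(t)\to0$. Therefore
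\begin{equation}\label{neg}
I_F'(t)\le-\int_t^\infty\frac{\dd s}{a(s)^2}=-\frac1{\epsilon a(t)}\qquad\text{for }t\ge0 .
\end{equation}

\textbf{Step 3.} In case (b), \eqref{neg} gives $\int F\rho\dd x\to-\infty$. This is absurd, since $F\ge0$.

In case (a), apply \eqref{neg} at $t=0$ to the solution and to its time reversal, and add the two inequalities. The terms $\int\rho u\cdot\nabla F$ cancel, and we get
\[
\int\rho(0,x)\,\partial_tF(0,x)\dd x\le-\frac1{\epsilon R}=-\frac\epsilon{A^2}.
\]
But $\partial_tF(0,x)=\epsilon(\phi-v\cdot\nabla\phi)(x/R)$ is bounded in modulus by $C\epsilon\min(|x|/R,1)$. Hence
\[
A^{-2}\le C\int\min(|x|/R,1)\rho(0,x)\dd x .
\]
With $A$ fixed, the right side tends to zero as $R\to\infty$. This is a contradiction.
\end{proof}

\subsection{Uniform localization when $\gamma<\frac43$}

\begin{proposition}\label{local}
Let $\gamma<\frac43$ and $\delta=\frac{1-\alpha}{2+\gamma}$. There are positive constants $N_0,C,R_0,c_0$, depending only on $b,K,\gamma$, such that every nonzero non-radiating solution has the following properties at every time. For each $R\ge1$, all but $CR^{-\delta}$ of its mass lies in $N_0$ balls of radius $R$. Some ball of radius $R_0$ has mass at least $c_0$.
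\end{proposition}

\begin{proof}
It suffices to consider $t=0$. By Proposition \ref{rigid}(a) and the choice of $m_0$, we have $M>m_0$.

\textbf{Step 1.} Let $r>0$ and $y\in\R^3$. Suppose that, for some $i\in\{1,2,3\}$, the slab $\{|x_i-y_i|\le4r\}$ has mass at most $m_0/2$ at time $0$. We claim that
\begin{equation}\label{slab}
\eta:=\int_{B(y,r)}\rho(0)\dd x\le Cr^{-\delta}.
\end{equation}
We may assume $\eta>0$, and we have $\eta\le m_0/2$. Define $L$ by $L^{2/3}=c_1\eta r$, with $c_1$ a small constant. By \eqref{move}, for $|t|\le L$ the slab $\{|x_i-y_i|\le3r\}$ has mass at most $m_0$, and the ball $B(y,2r)$ has mass at least $\eta/2$.

Fix a smooth convex $1$-Lipschitz function $f$ on $\R$ such that $f''$ is supported in $[-3,3]$ and positive on $[-2,2]$. Let $\psi(x)=rf((x_i-y_i)/r)$. Lemma \ref{weight}(b) with $d=r$, Lemma \ref{virial}(b) and H\"older's inequality give
\[
I_\psi''\ge c\,\eta^\gamma r^{-1-\alpha}-Cr^{-2}\qquad\text{for a.e. }|t|\le L .
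\]
Together with \eqref{holder}, this yields
\[
L^2\big(c\,\eta^\gamma r^{-1-\alpha}-Cr^{-2}\big)\le I_\psi(L)+I_\psi(-L)-2I_\psi(0)\le CL^{2/3}.
\]
Since $L^{4/3}=c_1^2\eta^2r^2$, we obtain $\eta^{2+\gamma}r^{1-\alpha}\le C$. This is \eqref{slab}.

\textbf{Step 2.} Let $Y_r$ be the set of points $y$ for which all three slabs $\{|x_i-y_i|\le4r\}$ have mass greater than $m_0/2$. The sets $Y_r$ increase with $r$, and their union is $\R^3$. In each direction, at most $2b/m_0$ such slabs can be pairwise disjoint. Hence $Y_r$ is covered by $N_0\le(2b/m_0)^3$ cubes of side $16r$, and so by $N_0$ balls of radius $14r$.

It follows that $Y_{2r}\setminus Y_r$ is covered by at most $C$ balls $B(y,r)$ with centers $y\notin Y_r$. By \eqref{slab}, its mass is at most $Cr^{-\delta}$. Summing over $r,2r,4r,\dots$ shows that the mass outside $Y_r$ is at most $Cr^{-\delta}$. Taking $r=R/14$ proves the first assertion. For the second, choose $R_0$ with $CR_0^{-\delta}\le m_0/2$, and put $c_0=m_0/(2N_0)$.
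\end{proof}

\section{Resolution of global weak solutions}\label{s5}

In this section $(\rho,u)$ is a global finite energy weak solution. Only the properties in Definition \ref{relaxed} are used, so Theorem \ref{th2} also holds for relaxed solutions.

Proposition \ref{velocity} gives the measure $\nu$. If $v\in\Sigma$, then \eqref{Theta} and the weak convergence of $\nu_t$ give
\[
1\le\Theta_v\le\Big(\frac{\nu(\{v\})}{M(\rho_1)}\Big)^{5\gamma-6}\Big(\frac{W_\infty}{W(\rho_1)}\Big)^{4-3\gamma},
\]
where the last factor is $1$ when $\gamma=\frac43$. This says $\nu(\{v\})\ge m_*$. Since $m_*>0$, Theorem \ref{th2}(i) is proved.

\subsection{Limits of translates}

\begin{proposition}\label{limit}
Suppose that $t_n\to\infty$ and $\rho(t_n,x_n+\cdot)\rightharpoonup\varrho\ne0$ in $L^\gamma$. Then a subsequence of $x_n/t_n$ converges to a point of $\Sigma$, and $M(\varrho)\ge m_*$. Moreover $\varrho=\bar\rho(0)$ for a non-radiating solution $\bar\rho$, whose bound in Definition \ref{relaxed} depends only on $(\rho,u)$.
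\end{proposition}

\begin{proof}
\textbf{Step 1.} The sequence $w_n=x_n/t_n$ is bounded, since $\nu_{t_n}$ is tight and $\varrho\neq0$. Pass to a subsequence with $w_n\to v$. The Galilean transforms
\[
\rho_n(t,x)=\rho\big(t_n+t,\,x+(t_n+t)w_n\big),\qquad u_n(t,x)=u\big(t_n+t,\,x+(t_n+t)w_n\big)-w_n
\]
are relaxed solutions on $[-t_n,\infty)$ with bounds $C(1+|w_n|^2)$. Denote their stresses by $\T_n$. By the equations, $\rho_n$ and $\rho_nu_n$ are equicontinuous in time as distributions. Along a subsequence they converge weakly, for every $t$, to $\bar\rho$ and $\bar\rho\bar u$, and $\T_n$ converges weakly-$*$ to some $\bar\T$. For each vector $e$, the map $(\rho,\rho u)\mapsto\rho(u\cdot e)^2+|e|^2P(\rho)$ is convex and lower semicontinuous. So the lower bound on the stress passes to the limit.

Let $\xi$ be a bounded $C^1$ field with $\nabla\xi\to0$ at infinity. The kernel in \eqref{force} is $O(|x-y|^{-1})$. On each set $\{|x-y|\ge r\}$ it is continuous and tends to zero at infinity. By \eqref{near}, the expression \eqref{force} therefore passes to the limit. Thus $\bar\rho$ is a relaxed solution on $\R$ with bound $C(1+|v|^2)$, and $\bar\rho(0)=\varrho$.

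\textbf{Step 2.} We show that $\bar\rho$ is non-radiating. Let $\psi(x)=(1+|x|^2)^{1/2}$, and put
\[
F_n(t,x)=\psi(x-tw_n),\qquad F(t,x)=\psi(x-tv).
\]
These functions are convex and uniformly Lipschitz. Since $|F_n-F|\le|t||w_n-v|$, Lemma \ref{virial}(a) and \eqref{lim} show that $\sigma_{F_n}(0,t_n)$ and $\sigma_{F_n}(t_n,2t_n)$ both converge to $\int|v'-v|\dd\nu(v')$. Fix $L>0$. By \eqref{slope}, for $t_n\ge L$,
\[
\sigma_{F_n}(t_n,t_n+L)-\sigma_{F_n}(t_n-L,t_n)\le\sigma_{F_n}(t_n,2t_n)-\sigma_{F_n}(0,t_n)+CL^{-1/3}.
\]
By \eqref{id} for $\rho_n$, the left side equals
\[
\frac1L\int_{-L}^L(L-|t|)\Big(\int D^2\psi:\mathrm d\T_n-\G_{\rho_n}[\psi]\Big)\dd t .
\]
Since $D^2\psi$ vanishes at infinity, we may pass to the limit as in Step 1. Writing $\bar I_\psi$ for the functional associated with $\bar\rho$, we obtain
\[
\frac{\bar I_\psi(L)+\bar I_\psi(-L)-2\bar I_\psi(0)}L\le CL^{-1/3}.
\]
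Let $L\to\infty$ and apply \eqref{lim} to $\bar\rho$ in both time directions. This gives $\int|v'|\dd\bar\nu_++\int|v'|\dd\bar\nu_-\le0$. So both measures are concentrated at $0$.

\textbf{Step 3.} Proposition \ref{rigid}(a) now gives $\sup_t\Theta(\bar\rho(t))\ge1$. Fix $t\in\R$ and $R,\epsilon>0$, and put $s_n=t_n+t$. For large $n$ we have $B(s_nw_n,R)\subset B(s_nv,\epsilon s_n)$. The weak lower semicontinuity of $M$ and $W$ gives, after letting $R\to\infty$ and $\epsilon\to0$,
\[
\Theta(\bar\rho(t))\le\Theta_v,\qquad W(\bar\rho(t))\le W_\infty .
\]
The first inequality shows that $v\in\Sigma$. The second, with \eqref{Theta} and the conservation of mass for $\bar\rho$, shows that $M(\varrho)\ge m_*$. Since $\Sigma$ is finite, the bound $C(1+|v|^2)$ does not depend on the sequences $t_n$ and $x_n$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}(ii)}
We extract profiles as in the concentration-compactness method \cite{L}. Suppose that $k\ge0$ sequences $x_{1,n},\dots,x_{k,n}$ have been chosen. If, along a subsequence, there are points $y_n$ with $|y_n-x_{j,n}|\to\infty$ for all $j\le k$ such that $\rho(t_n,y_n+\cdot)$ has a nonzero weak limit, we pass to that subsequence and set $x_{k+1,n}=y_n$.

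Proposition \ref{limit} applies to each limit $\varrho_j$. The centers diverge from each other, so $\sum_jM(\varrho_j)\le M$. Hence the process stops after $N\le M/m_*$ steps. It remains to prove \eqref{res}.

Put $r_n=\rho(t_n)-\sum_j\varrho_j(\cdot-x_{j,n})$, which is bounded in $L^1\cap L^\gamma$. For every sequence $y_n$ we have $r_n(y_n+\cdot)\rightharpoonup0$. Indeed, along subsequences, either $y_n-x_{j,n}$ converges for some $j$, or $y_n$ diverges from all the centers. In the second case the limit is zero because the process has stopped. Consequently $\|k*r_n\|_{L^\infty}\to0$ for every $k\in C_c(\R^3)$.

Given $0<r<1$, choose $k\in C_c(\R^3)$ with $0\le k\le|x|^{-1}$ and $k=|x|^{-1}$ on $\{r\le|x|\le1/r\}$. By \eqref{near},
\[
\frac1{4\pi}\|\nabla V(r_n)\|_{L^2}^2=\iint\frac{r_n(x)r_n(y)}{|x-y|}\dd x\dd y\le\|r_n\|_{L^1}\|k*r_n\|_{L^\infty}+C(r^{5-6/\gamma}+r).
\]
Let $n\to\infty$ and then $r\to0$. This proves \eqref{res}. \qed

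\subsection{Proof of Theorem \ref{th2}(iii)}
By Proposition \ref{limit}, all the limits $\bar\rho$ satisfy Proposition \ref{local} with the same constants $N_0,C,R_0,c_0$. This is the first assertion.

For the second, let $v\in\Sigma$, and choose $\epsilon>0$ so that $v$ is the only point of $\Sigma$ in $B(v,2\epsilon)$. The function
\[
q(t)=\max_{|y-tv|\le\epsilon t}\int_{B(y,R_0)}\rho(t,x)\dd x
\]
is continuous. Let $x_v(t)$ be a maximizer.

Suppose that $q(t)\to0$. Then the mass of $\rho(t)\one_{B(tv,\epsilon t/2)}$ in balls of any fixed radius tends to zero uniformly. By Lemma \ref{slide} and \eqref{light}, its gravitational energy tends to zero. Since $\gamma<\frac43$, this forces $\Theta_v=0$, contrary to $v\in\Sigma$. Hence $\limsup q>0$.

Suppose next that $\liminf q<c_0$. By continuity, there are $t_n\to\infty$ with $q(t_n)\to\eta\in(0,c_0)$. Along a subsequence, $\rho(t_n,x_v(t_n)+\cdot)\rightharpoonup\varrho\ne0$. By Proposition \ref{limit} and the choice of $\epsilon$, we may assume $x_v(t_n)/t_n\to v$. So, for each fixed $y$, the point $x_v(t_n)+y$ competes in the definition of $q(t_n)$ when $n$ is large. It follows that $\int_{B(y,R_0)}\varrho\le\eta<c_0$ for every $y$. This contradicts Proposition \ref{local}.

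Thus $\liminf q\ge c_0$. Proposition \ref{limit}, applied along arbitrary sequences of times, now gives $x_v(t)/t\to v$. \qed

\section{Expanding solutions below the Lane-Emden threshold}\label{s6}

We first check that \eqref{sub} describes the set $\mathcal I$ of \cite{CCL} when $\gamma<\frac43$. By \cite[Lemma 4.4]{CCL}, $\mathcal I$ consists of the data with $Q>0$ and $E<S_\mu(\rho_\mu)-\omega_\mu M$ for some $\mu>0$. Testing the minimality of $\rho_\mu$ with the Lane-Emden star of mass $M$ gives $S_\mu(\rho_\mu)-\omega_\mu M\le E_*(M)$. Equality holds when $M(\rho_\mu)=M$. So the two conditions agree.

The next lemma is the usual trapping argument, as in \cite{CCL}. We write it in terms of $W$, which is continuous along weak solutions.

\begin{lemma}\label{trap}
Let $\gamma<\frac43$, and suppose that $E(\rho(t),u(t))\le E_0:=E(\rho_0,u_0)<E_*(M)$ for a.e.\ $t$. If $Q(\rho_0)>0$, then $\sup_t\Theta(\rho(t))<1$. If $Q(\rho_0)\le0$, then $\inf_t\Theta(\rho(t))>1$.
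\end{lemma}
\begin{proof}
Write $W_*=W_*(M)$ and $s(t)=W(\rho(t))/W_*$. Then $\Theta(\rho(t))=s(t)^{1-\alpha}$ and $E_*(M)=(\alpha^{-1}-1)W_*$. Lemma \ref{sharp} gives $U\ge\alpha^{-1}W_*s^\alpha$. Hence
\[
W_*\big(\alpha^{-1}s(t)^\alpha-s(t)\big)\le E_0<E_*(M)
\]
for a.e.\ $t$, and by continuity for all $t$. The left side equals $E_*(M)$ at $s=1$. So the continuous function $s(t)$ avoids a fixed neighborhood of $1$.

If $Q(\rho_0)>0$, then $E_0>(\alpha^{-1}-1)W(\rho_0)$, and so $s(0)<1$. If $Q(\rho_0)\le0$, Lemma \ref{sharp} gives $s(0)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Under \eqref{sub} we have $\sup_t\Theta(\rho(t))<1$. This follows from the conservation of mass when $\gamma=\frac43$, and from Lemma \ref{trap} otherwise. Hence $\Sigma$ is empty, and $N=0$ in Theorem \ref{th2}(ii) for every sequence of times. Then \eqref{res} gives $W(\rho(t))\to0$. Since $(\int_{B(x_0,R)}\rho)^2\le4R\,W(\rho)$, part (i) follows.

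The convergence of $\nu_t$ is Theorem \ref{th2}(i). Suppose that $\int|x|\rho_0<\infty$ and $\nu=M\delta_v$. A Galilean transformation preserves $\Theta$ and reduces us to $v=0$, which contradicts Proposition \ref{rigid}(b). So $\nu$ is not a point mass. Thus, for some $c>0$, there are two open balls at distance greater than $2c$ from each other, each of $\nu$-measure greater than $c$. For large $t$ both have $\nu_t$-measure greater than $c$, and every closed ball of radius $c$ misses one of them. This proves (ii).

Finally, let $\gamma<\frac43$, $E(\rho_0,u_0)<E_*(M)$ and $Q(\rho_0)\le0$. Lemma \ref{trap} gives $W(\rho(t))>W_*(M)$ for all $t$. So $\Sigma$ is nonempty by Theorem \ref{th2}(ii), and Theorem \ref{th2}(iii) gives the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, Solution semiflow to the isentropic Euler system, Arch. Ration. Mech. Anal. 235 (2020).
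\bibitem{CCH} R. Carles, K. Carrapatoso and M. Hillairet, Large-time behavior of compressible polytropic fluids and nonlinear Schr\"odinger equation, arXiv:2102.08640.
\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. Chen and D. Yuan, Nonlinear stability and instability of finite-energy solutions of the compressible Euler-Riesz equations with general pressure laws, arXiv:2607.26782.
\bibitem{ChL} G. Chen and Z. Lin, Global expansion and long-range asymptotics for radial Euler-Poisson flows with general pressure laws, arXiv:2612.19389.
\bibitem{CHWY} G.-Q. Chen, L. He, Y. Wang and D. Yuan, Global solutions of the compressible Euler-Poisson equations with large initial data of spherical symmetry, Comm. Pure Appl. Math. 77 (2024).
\bibitem{CCL} M. Cheng, X. Cheng and Z. Lin, Expanding solutions near unstable Lane-Emden stars, Comm. Math. Phys. (2025); arXiv:2305.10218.
\bibitem{CLY} J. Conlon, E. H. Lieb and H.-T. Yau, The $N^{7/5}$ law for charged bosons, Comm. Math. Phys. 116 (1988).
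\bibitem{DLYY} Y. Deng, T.-P. Liu, T. Yang and Z. Yao, Solutions of Euler-Poisson equations for gaseous stars, Arch. Ration. Mech. Anal. 164 (2002).
\bibitem{D} J. Derezi\'nski, Asymptotic completeness of long-range $N$-body quantum systems, Ann. of Math. 138 (1993).
\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, Camb. J. Math. 1 (2013).
\bibitem{GW} P. Goldreich and S. Weber, Homologously collapsing stellar cores, Astrophys. J. 238 (1980).
\bibitem{G} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Comm. Math. Phys. 132 (1990).
\bibitem{HJ} M. Had\v zi\'c and J. Jang, Nonlinear stability of expanding star solutions of the radially symmetric mass-critical Euler-Poisson system, Comm. Pure Appl. Math. 71 (2018).
\bibitem{J} J. Jang, Nonlinear instability theory of Lane-Emden stars, Comm. Pure Appl. Math. 67 (2014).
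\bibitem{KM} C. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, Invent. Math. 166 (2006).
\bibitem{LW} Z. Lin and X. Wu, On the nonlinear instability of nonrotating stars, arXiv:2608.08335.
\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{MS} C. Marchal and D. Saari, On the final evolution of the $n$-body problem, J. Differential Equations 20 (1976).
\bibitem{S} D. Serre, Space-time estimates for gases subject to gravity; stability of white dwarfs, arXiv:2612.44917.
\bibitem{T} T. Tao, A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations, Dyn. Partial Differ. Equ. 4 (2007).
\end{thebibliography}

\end{document}
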